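\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large \bf Spikes and the optimal rate in the separation of time-scales for the seed bank diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent When the migration rate $c$ tends to zero and time is sped up by $1/c$, the seed bank diffusion is known to converge in finite dimensional distributions to a process with jumps. We identify the limit of its entire space-time graph and determine the speed of convergence. The limit is an explicit curve, built from a reflected Brownian motion, which decorates the jump process with spikes. For every initial condition, the two curves can be coupled so that their uniform distance up to reparametrisation, taken over the whole time axis, exceeds $u\le1$ with probability at most $Cc/u$. This bound is optimal in both $c$ and $u$.

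The proof does not use duality. On bounded time intervals we also obtain the rate $c$ for a general class of slow-fast systems, which includes seed bank models with selection and mutation.
\end{abstract}

\section{Overview and main results}

Dormancy allows a population to store genetic types for much longer than reproduction alone would preserve them. A basic model for this effect is the \emph{seed bank diffusion} of \cite{BGKW16}. It follows the frequency of one of two types among the active and among the dormant individuals. Reproduction happens at rate $1$, active individuals fall dormant at rate $c$, and dormant ones wake up at rate $cK$. We are interested in long dormancy, that is, in small $c$, and therefore measure time in units of $1/c$.

\begin{defn}[Rescaled seed bank diffusion]
Let $c,K>0$ and let $B$ be a standard Brownian motion. We denote by $(X^c,Y^c)$ the $[0,1]^2$-valued solution of
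\begin{align}\label{eq:system}
\dd X^c&=(Y^c-X^c)\,\dd t+\sqrt{X^c(1-X^c)/c}\;\dd B,\notag\\
\dd Y^c&=K(X^c-Y^c)\,\dd t,
\end{align}
started in $(x,y)\in[0,1]^2$, and by $\Gamma^c(t):=(t,X^c(t),Y^c(t))$ its graph.
\end{defn}

Blath, Buzzoni, Gonz\'alez Casanova and Wilke Berenguer \cite{BBGW} used moment duality to show that, as $c\to0$, the finite dimensional distributions of $(X^c,Y^c)$ converge to those of a Markov process $(\tilde X,\tilde Y)$. At positive times this process lives on $\{0,1\}\times[0,1]$, where it has the generator
\begin{equation}\label{eq:generator}
\bar Af(x,y)=|y-x|\big(f(1-x,y)-f(x,y)\big)+K(x-y)\frac{\partial f}{\partial y}(x,y).
\end{equation}
They point out that there is no convergence in the Skorohod topologies and propose the Meyer--Zheng topology instead.

Neither mode of convergence sees what happens during very short time intervals. However, $X^c$ keeps making brief, unsuccessful invasions of macroscopic height, called \emph{spikes}, which $\tilde X$ does not record. In order to retain them, we treat paths as curves in space-time, in the spirit of \cite[Chapter 15]{W02} and \cite{CKM24}.

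\begin{defn}[Curves and their distance]
A \emph{curve} is a continuous map from an interval $[0,\zeta)$, $\zeta\le\infty$, to $[0,\infty)\times[0,1]^2$ whose first coordinate is non-decreasing, starts in $0$ and tends to $\infty$. An \emph{arc} is the restriction of a curve to a compact interval $[0,s]$. The \emph{Fr\'echet distance} of two curves, or of two arcs, is the pseudometric
\[
d(\gamma,\gamma'):=\inf_{\lambda,\lambda'}\ \sup_r\big|\gamma(\lambda(r))-\gamma'(\lambda'(r))\big|.
\]
Here $|\cdot|$ is the maximum norm, and $\lambda,\lambda'$ are continuous non-decreasing surjections from a common interval onto the two parameter intervals.
\end{defn}

Since time is one of the coordinates, $d$ controls the times, the heights and the order of the spikes. It carries no cut-off or discount at large times.

Let $\beta$ be a standard Brownian motion, and let
\begin{equation}\label{eq:reflected}
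\bar X=x+\beta+L^0-L^1
\end{equation}
be its Skorohod reflection in $[0,1]$. Thus $L^0$ and $L^1$ are continuous, non-decreasing, start in $0$, and $L^z$ increases only when $\bar X=z$. Throughout, $\ell:=1+1/K$.

\begin{defn}[The spike curve]\label{defn:spike}
Let $\tau$ be the first time at which $x+y/K+\beta$ is not in $(0,\ell)$. For $s<\tau$ put
\[
\bar Y(s):=y-KL^0(s)+KL^1(s),\qquad \bar T(s):=\int_0^s\frac{\dd L^0}{\bar Y}+\int_0^s\frac{\dd L^1}{1-\bar Y}.
\]
The \emph{spike curve} started in $(x,y)$ is $\bar\Gamma:=(\bar T,\bar X,\bar Y)$.
\end{defn}

As $\bar X+\bar Y/K=x+y/K+\beta$, the pair $(\bar X,\bar Y)$ stays in $[0,1]^2$ and reaches one of the corners $(0,0)$, $(1,1)$ at time $\tau$. If $\bar T(\tau-)<\infty$, which can only happen for $y\in\{0,1\}$, we complete the curve by letting time run on in that corner. Lemma \ref{lem:poisson} will show that $\bar\Gamma$ is the graph of $(\tilde X,\tilde Y)$ with Brownian excursions inserted at a Poisson set of times. Our main result is the following.

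\begin{thm}\label{thm:main}
For every $K>0$ there is a constant $C$ with the following property. For all $c>0$ and all $(x,y)\in[0,1]^2$, the curves $\Gamma^c$ and $\bar\Gamma$ started in $(x,y)$ can be coupled so that
\[
\P\big\{d(\Gamma^c,\bar\Gamma)>u\big\}\le C\,\frac cu\qquad\text{for all }u\in(0,1].
\]
\end{thm}

Neither the rate $c$ nor the tail $1/u$ can be improved.

\begin{thm}\label{thm:lower}
\begin{itemize}
\item[a)] For every initial condition other than $(0,0)$ and $(1,1)$, and every choice of couplings,
\[
\lim_{\kappa\downarrow0}\ \sup_{c\le1}\ \P\big\{d(\Gamma^c,\bar\Gamma)<\kappa c\big\}=0.
\]
\item[b)] There is $C'=C'(K)>0$ such that, for the initial condition $(1/2,0)$, every coupling satisfies
\[
\P\big\{d(\Gamma^c,\bar\Gamma)>u\big\}\ge C'\,\frac cu\qquad\text{for all }c\le u\le\frac1{4\ell}.
\]
\end{itemize}
\end{thm}

The distance is therefore of exact order $c$ in probability, for every non-absorbing initial condition. Integrating the two tail bounds shows that the smallest possible value of $\E[1\wedge d(\Gamma^c,\bar\Gamma)]$, for the worst initial condition, is of exact order $c\log(1/c)$.

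The Hausdorff distance between the graph of $(X^c,Y^c)$ and the range of $\bar\Gamma$ is at most $d(\Gamma^c,\bar\Gamma)$, so it obeys the bound of Theorem \ref{thm:main} as well. We also recover the convergence theorem of \cite{BBGW}, now with a rate that is uniform in time.

\begin{cor}\label{cor:fdd}
Under the coupling of Theorem \ref{thm:main}, for all $u\in(0,1]$, $v\ge1$ and $t>2\sqrt c$,
\[
\P\Big\{\sup_{r\ge0}|Y^c(r)-\tilde Y(r)|>u\Big\}\le C\,\frac cu,\qquad
\P\big\{|X^c(t)-\tilde X(t)|>vc\big\}\le\frac C{\sqrt v},
\]
where $C$ depends only on $K$. In particular, $(X^c,Y^c)$ converges to $(\tilde X,\tilde Y)$ in finite dimensional distributions at positive times, and in the Meyer--Zheng topology.
\end{cor}

On bounded time intervals the special form of \eqref{eq:system} is not needed. Consider
\begin{equation}\label{eq:general}
\dd X^c=b(X^c,Y^c)\,\dd t+\sqrt{\psi(X^c)/c}\;\dd B,\qquad \dd Y^c=f(X^c,Y^c)\,\dd t
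\end{equation}
on $[0,1]\times\R^m$. We assume that $b$ and $f$ are bounded and Lipschitz, that $\psi$ is continuous with $\psi(0)=\psi(1)=0$, and that for some $b_0,\psi_0>0$
\[
b(0,\cdot)\ge b_0,\qquad b(1,\cdot)\le-b_0,\qquad\psi(x)\ge\psi_0\,x(1-x).
\]
The associated spike curve $\bar\Gamma=(\bar T,\bar X,\bar Y)$ is given by \eqref{eq:reflected} and by the solution of
\begin{equation}\label{eq:generalspike}
\dd(\bar T,\bar Y)=G_0(\bar Y)\,\dd L^0+G_1(\bar Y)\,\dd L^1,\qquad G_z:=\frac{(1,f(z,\cdot))}{|b(z,\cdot)|},
\end{equation}
started in $(0,y)$. For the coefficients of \eqref{eq:system}, this is the formula of Definition \ref{defn:spike}.

\begin{thm}\label{thm:general}
Let $\Gamma^c$ be the graph of a weak solution of \eqref{eq:general}. On the same probability space there are a spike curve $\bar\Gamma$ with the same initial condition and a random homeomorphism $T$ of $[0,\infty)$ such that, for all $t>0$,
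\[
\E\Big[1\wedge\sup_{s:\,\bar T(s)\le t}\big|\Gamma^c(T(s))-\bar\Gamma(s)\big|\Big]\le C_t\,c.
\]
The constant $C_t$ depends only on $t,b,f$ and $\psi_0$.
\end{thm}

\begin{rem}[Earlier work]
The idea of running a strongly noisy diffusion in the clock of its quadratic variation, where spikes become excursions of a reflected Brownian motion, is due to Bauer, Bernard and Tilloy \cite{BBT16}; see also \cite{BB18}. The closest earlier result is that of Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite{BCCNP23}. They prove Hausdorff convergence of graphs on bounded time intervals, by showing locally uniform convergence after such a time change. Their result concerns one-dimensional equations with Lipschitz coefficients and a drift that does not vanish at the boundary, and it gives no rate.

Faure \cite{F21} proves Meyer--Zheng convergence for diffusions on a simplex, in which no slow variable survives. Worsfold, Ryan and Morris \cite{WRM26} derive reductions of slow-fast systems to switching processes, together with a first-order correction for the duration of the switches.

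The scale function on which \cite{BCCNP23} relies is not available in the presence of the slow variable. We replace it by a direct pathwise comparison, which is presented in Section \ref{sec:bounded} and gives Theorem \ref{thm:general}. This comparison alone does not give Theorem \ref{thm:main}, because small errors in $Y^c$ cause large errors in time when $Y^c$ is close to $0$ or $1$. In Section \ref{sec:global} we therefore control relative errors, and we resynchronise the two curves after each large excursion.
\end{rem}

\section{Scaling limits on bounded time intervals}\label{sec:bounded}

\subsection{Comparison with reflected Brownian motion -- a strategy}

For a solution of \eqref{eq:general} let
\[
S(t):=\frac1c\int_0^t\psi(X^c(r))\,\dd r.
\]
By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY99}, the martingale part of $X^c$ equals $\beta\circ S$ for a Brownian motion $\beta$, defined on an enlarged space if $S(\infty)<\infty$. Where $S$ is strictly increasing, we denote its inverse by $T$ and write $X:=X^c\circ T$ and $Y:=Y^c\circ T$. Then
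\begin{equation}\label{eq:clock}
\dd X=\dd\beta+b(X,Y)\,\dd T,\qquad\dd Y=f(X,Y)\,\dd T,\qquad\psi(X)\,\dd T=c\,\dd s.
\end{equation}
We build the spike curve from the same $\beta$ and call this the \emph{Brownian coupling}.

In this coupling, $X-\bar X$ has no martingale part. When it is positive, it grows at a speed of order at most $c/X$, and it is reduced by $L^0$. The following lemma shows that the reduction wins, up to an error of order $c$.

\begin{lemma}\label{lem:occupation}
Let $\sigma$ be a stopping time with $\E\sigma<\infty$ and let $\delta\in(0,1]$. There is a random variable $\Xi\ge0$ with $\E\,\Xi^2\le C_0(1+\E\sigma)$, for an absolute constant $C_0$, such that
\[
\int_r^s\frac{\dd v}{\bar X(v)+\delta}\le2\log\Big(1+\frac1\delta\Big)\big(L^0(s)-L^0(r)\big)+\Xi\qquad\text{for all }r\le s\le\sigma.
\]
\end{lemma}

\begin{proof}
Choose $g$ with $g'(x)=2\log\frac{x+\delta}{1+\delta}$. Then $\frac12g''(x)=1/(x+\delta)$, $g'(0)=-2\log(1+1/\delta)$, $g'(1)=0$ and $|g'(x)|\le2\log(1/x)$. In particular, $g$ oscillates by at most $2$ on $[0,1]$. It\^o's formula for $g(\bar X)$ gives the stated inequality with
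\[
\Xi:=2+2\sup_{s\le\sigma}|N(s)|,\qquad N:=\int_0^\cdot g'(\bar X)\,\dd\beta.
\]
Let $\mu:=\int_0^1g'(x)^2\,\dd x\le8$, and choose $g_1$ with $\frac12g_1''=(g')^2-\mu$ and $g_1'(0)=0$. Then $g_1'(1)=0$ and $|g_1'|\le2\mu$. It\^o's formula for $g_1(\bar X)$ yields $\E\langle N\rangle_\sigma\le\mu\,\E\sigma+2\mu$, and Doob's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume that $c$ is small. We will use twice that a Lipschitz function of $x$ which vanishes at $0$ and $1$ is bounded in modulus by a multiple of $x(1-x)$.

First we check that $S$ is a homeomorphism of $[0,\infty)$. If $S$ were constant on an interval, then $X^c$ would equal some $z\in\{0,1\}$ there and its martingale part would be constant. This contradicts $b(z,\cdot)\ne0$. Next, comparison with $(1-x)b(0,y)-xb(1,y)$ gives $(1-2x)b(x,y)\ge b_0-Cx(1-x)$. By It\^o's formula,
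\[
X^c(t)(1-X^c(t))\ge b_0t-CS(t)+M(t),
\]
where $M$ is a martingale with $\langle M\rangle\le S$. On $\{S(\infty)<\infty\}$ the right-hand side would tend to infinity, so this event is null.

We use the Brownian coupling. Fix $t$ and let
\[
\bar\sigma:=\inf\{s:\bar T(s)>t\},\qquad\sigma:=\bar\sigma\wedge S(t+1).
\]
By \eqref{eq:generalspike}, $L^0+L^1\le\|b\|_\infty t$ on $[0,\bar\sigma]$. It\^o's formula for $\bar X(1-\bar X)$ then gives $\E\bar\sigma\le\|b\|_\infty t+1/4$. If $\sigma<\bar\sigma$, then $T(\sigma)-\bar T(\sigma)\ge1$. Hence it suffices to bound the error on $[0,\sigma]$, and all suprema below are taken over this interval.

{\bf Step i) The fast coordinate.} Put $D:=X-\bar X$, so that $\dd D=b\,\dd T-\dd L^0+\dd L^1$. Since $b(1,\cdot)\le0$, we have $b(x,y)\le\Lambda(1-x)$, where $\Lambda$ is the Lipschitz constant of $b$.

Suppose that $D(s)>c$, and let $r<s$ be the last time before $s$ with $D(r)=c$. On $[r,s]$ we have $\bar X+c\le X\le1$. So $L^1$ is constant there, and \eqref{eq:clock} gives
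\[
\dd D\le\frac{\Lambda c}{\psi_0}\,\frac{\dd s}{\bar X+c}-\dd L^0.
\]
For small $c$ we have $2(\Lambda c/\psi_0)\log(1+1/c)\le1$. Lemma \ref{lem:occupation} with $\delta=c$ therefore yields $D(s)\le c+\Lambda c\,\Xi/\psi_0$. Exchanging the roles of $0$ and $1$ gives the same bound for $-D$. Thus
\begin{equation}\label{eq:D}
\E\big[\sup|D|^2\big]\le C_t\,c^2.
\end{equation}

{\bf Step ii) The boundary terms.} Define
\[
A^0:=\int_0^\cdot(1-X)\,b\,\dd T,\qquad A^1:=-\int_0^\cdot X\,b\,\dd T.
\]
Subtracting It\^o's formulas for $X^2$ and $\bar X^2$, and using $D=(A^0-A^1)-(L^0-L^1)$, we find
\[
A^1-L^1=\int_0^\cdot D\,\dd\beta-\frac{X^2-\bar X^2}2,\qquad A^0-L^0=D+A^1-L^1.
\]
By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities and \eqref{eq:D}, it follows that $\E\sup|A^z-L^z|\le C_t\,c$ for $z=0,1$.

{\bf Step iii) Time and the slow coordinates.} The function
\[
(1,f(x,y))-b(x,y)\big((1-x)G_0(y)-xG_1(y)\big)
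\]
is Lipschitz and vanishes for $x\in\{0,1\}$. Its integral against $\dd T$ over $[0,s]$ is therefore a term $R(s)$ with $|R(s)|\le Ccs$, by \eqref{eq:clock}. For $V:=(T,Y)$ and $\bar V:=(\bar T,\bar Y)$ we obtain
\[
V-\bar V=\sum_z\int_0^\cdot\big(G_z(Y)-G_z(\bar Y)\big)\,\dd A^z+\sum_z\int_0^\cdot G_z(\bar Y)\,\dd(A^z-L^z)+R.
\]
On $[0,\sigma]$, the total variation of $G_z(\bar Y)$ is at most $C_t$. After integration by parts, the second sum is thus bounded by $C_t\max_z\sup|A^z-L^z|$. In the first sum, $|\dd A^z|\le\|b\|_\infty\dd T$ and $T\le t+1$. Gronwall's lemma gives
\[
\sup|V-\bar V|\le C_t\Big(\max_z\sup|A^z-L^z|+c\,\sigma\Big),
\]
and the right-hand side has expectation at most $C_t\,c$.
\end{proof}

\subsection{The seed bank diffusion with selection and mutation}

Let us add selection of strength $\alpha\ne0$ on the time-scale of reproduction, and mutation at rates $u_0,u_1\ge0$ on the time-scale of migration. The drift of $X^c$ in \eqref{eq:system} becomes
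\[
\frac\alpha c\,x(1-x)+(y-x)+u_1(1-x)-u_0x.
\]
The change of variables $\varphi(x):=(1-e^{-2\alpha x})/(1-e^{-2\alpha})$ removes the term of order $1/c$. The pair $(\varphi(X^c),Y^c)$ then solves an equation of the form \eqref{eq:general}, with $\psi(\varphi(x))=\varphi'(x)^2x(1-x)$ and
\[
b(0,y)=\frac{2\alpha}{1-e^{-2\alpha}}\,(y+u_1),\qquad|b(1,y)|=\frac{2\alpha}{e^{2\alpha}-1}\,(1-y+u_0).
\]
These are the rates at which the limit switches from $0$ to $1$ and from $1$ to $0$. For $\alpha=0$ one takes $\varphi(x)=x$, and both prefactors equal $1$.

If $u_0,u_1>0$, Theorem \ref{thm:general} applies once the coefficients are extended constantly beyond $y\in[0,1]$. If a mutation rate vanishes but $y\in(0,1)$, then up to time $t+1$ both $Y^c$ and $\bar Y$ stay in
\[
\big[ye^{-K(t+1)},\ 1-(1-y)e^{-K(t+1)}\big].
\]
We may modify the coefficients outside this interval, and the theorem applies with a constant that also depends on $y$. In particular, for \eqref{eq:system} with fixed $y\in(0,1)$, the mean error on a bounded time interval is $O(c)$, with no logarithm.

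\section{Scaling limits on the whole time axis}\label{sec:global}

From now on we consider \eqref{eq:system}, and $C$ denotes constants that depend only on $K$. The model is symmetric under $(x,y)\mapsto(1-x,1-y)$.

\subsection{Coupling curves arc by arc}

We regard $\Gamma^c$ and $\bar\Gamma$ as random elements of the Polish space $C([0,\infty),\R^3)$, with $\bar\Gamma$ parametrised by $s+\bar T(s)$. The sets $\{d<u\}$ are analytic, hence universally measurable. Two couplings with a common marginal can be glued along it. All couplings constructed below depend measurably on the initial conditions.

By the strong Markov property, we obtain a coupling of two curves in two stages. We first couple their initial arcs up to stopping times. Given these arcs, we then couple the continuations, started in the respective end points. If $\gamma_1\gamma_2$ denotes the arc $\gamma_1$ followed by the time-shifted curve $\gamma_2$, then
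\begin{equation}\label{eq:concat}
d(\gamma_1\gamma_2,\gamma_1'\gamma_2')\le d(\gamma_1,\gamma_1')+d(\gamma_2,\gamma_2').
\end{equation}

For a random variable $Z\in[0,\infty]$ we write
\[
[Z]:=\sup_{0<u\le1}u\,\P\{Z>u\}.
\]
For every event $G$, every $\lambda\ge1$ and every $a\in(0,1)$,
\begin{equation}\label{eq:rules}
\begin{gathered}
{[Z]}\le1\wedge\E Z,\qquad[\lambda Z]\le\lambda[Z],\qquad[Z]\le[Z\1_G]+\P(G^c),\\
{[Z+Z']}\le\frac{[Z]}a+\frac{[Z']}{1-a}.
\end{gathered}
\end{equation}
Moreover, $[Z]$ is at most the expectation of the same quantity computed under a conditional law.

The process
\[
W:=X^c+Y^c/K=x+y/K+\beta\circ S
\]
is a martingale with values in $[0,\ell]$. Hence it converges, and $\int_0^\infty X^c(1-X^c)\,\dd t=cS(\infty)<\infty$. Since $\dd Y^c=(KW-(1+K)Y^c)\,\dd t$, the processes $Y^c$ and $X^c$ converge to a common limit, which must be $0$ or $1$. Consequently,
\begin{equation}\label{eq:W}
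W(\infty)\in\{0,\ell\}\qquad\text{and}\qquad S(\infty)=\tau.
\end{equation}
The process $\bar X+\bar Y/K$, stopped at $\tau$, is a non-negative martingale as well. The maximal inequality therefore compares both curves with the half-line $\omega(t):=(t,0,0)$:
\begin{equation}\label{eq:corner}
[d(\Gamma,\omega)]\le(1+K)(x+y/K)\qquad\text{for }\Gamma\in\{\Gamma^c,\bar\Gamma\}.
\end{equation}

\subsection{The spike curve and the jump process}

Let $\n$ be the It\^o measure of the excursions of reflected Brownian motion away from $0$, normalised with respect to $L^0$, where each excursion $e$ is stopped when it reaches $1$. Write $h(e)$ for its height and $\zeta(e)$ for its duration. We use the following standard facts \cite[Chapter XII]{RY99}. Indexed by $L^0$, the excursions form a Poisson point process with intensity $\dd l\,\n(\dd e)$, and
\begin{equation}\label{eq:n}
\n(h\ge u)=\frac1u\quad(0<u\le1),\qquad\int\zeta\,\dd\n=1,\qquad\n(\zeta>r)\le r^{-1/2}.
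\end{equation}

Let $\Pi$ be a Poisson point process of atoms $(t,p,e)$, with $t>0$ and $p\in[0,1]$, of intensity $\dd t\,\dd p\,\n(\dd e)$. Starting in $(z,y)\in\{0,1\}\times[0,1]$, let $\dd\tilde Y=K(\tilde X-\tilde Y)\,\dd t$. We say that an atom is \emph{used} if $p<|\tilde Y(t)-\tilde X(t-)|$, and we let $\tilde X$ change its value at every used atom with $h(e)=1$. Then $(\tilde X,\tilde Y)$ has the generator \eqref{eq:generator}.

\begin{lemma}\label{lem:poisson}
At the time of each used atom, insert into the graph of $(\tilde X,\tilde Y)$ the path $e$ if $\tilde X(t-)=0$, and the path $1-e$ if $\tilde X(t-)=1$. Keep the first and third coordinates fixed along the inserted paths. The result is a spike curve started in $(z,y)$.
\end{lemma}

\begin{proof}
By symmetry let $z=0$. For $y=0$, both curves are $\omega$. For $y>0$, until $\bar X$ hits $1$,
\[
\bar Y=y-KL^0,\qquad\bar T=K^{-1}\log(y/\bar Y).
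\]
So $\bar T=t$ corresponds to $\bar Y=ye^{-Kt}$ and to $L^0=y(1-e^{-Kt})/K$. Indexed by $t$, the excursions thus have intensity $ye^{-Kt}\,\dd t\,\n(\dd e)$, as do the used atoms. After the first excursion of height $1$, if there is one, both constructions start afresh from the other boundary. There are only finitely many such excursions in a bounded time interval.
\end{proof}

For $x\in(0,1)$, the spike curve begins with a Brownian arc that takes no time and ends in $1$ with probability $x$, and in $0$ otherwise. From there on, Lemma \ref{lem:poisson} applies.

\begin{lemma}\label{lem:lipschitz}
Spike curves $\bar\Gamma$ and $\bar\Gamma'$ started in $(z,y)$ and $(z,y')$, where $z\in\{0,1\}$, can be coupled so that $[d(\bar\Gamma,\bar\Gamma')]\le\ell\,|y-y'|$.
\end{lemma}

\begin{proof}
Build both curves from the same $\Pi$. Fix $u\in(0,1]$, and call an atom \emph{bad} if it has height at least $u$ and is used by exactly one curve. Before the first bad atom we have $\tilde X=\tilde X'$, and therefore $|\tilde Y(t)-\tilde Y'(t)|=|y-y'|e^{-Kt}$. By \eqref{eq:n}, a bad atom exists with probability at most $|y-y'|/(Ku)$.

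Suppose there is none. Run both curves through all atoms used by at least one of them, and let each curve pause during the excursions that it does not use. This shows that $d\le\max\{u,|y-y'|\}$. The claim follows if $|y-y'|\le u$. Otherwise the bound $u\,\P\{d>u\}\le|y-y'|$ is trivial.
\end{proof}

\subsection{The approximation by the spike curve}

Theorem \ref{thm:main} is trivial when $c$ is bounded away from $0$. We therefore assume that
\begin{equation}\label{eq:small}
c\le1/8,\qquad Kc\le1,\qquad2c\log(1+2/c^2)\le1.
\end{equation}
The coupling alternates between two kinds of arcs. The first kind leads from an arbitrary point to the boundary.

\begin{lemma}\label{lem:crossing}
Start $\Gamma^c$ in $(x,y)$ and $\bar\Gamma$ in $(x',y')$, and put $\Delta:=|x-x'|+|y-y'|$. Let $\eta$ and $\bar\eta$ be the hitting times of $\{0,1\}$ by $X^c$ and $\bar X$. The arcs $\gamma$ and $\bar\gamma$ up to these times can be coupled so that
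\[
[d(\gamma,\bar\gamma)]+\P\{X^c(\eta)\ne\bar X(\bar\eta)\}+\E|Y^c(\eta)-y'|\le C(c+\Delta).
\]
\end{lemma}

\begin{proof}
Let $U(x):=\sqrt{x(1-x)}\le1/2$. On $(0,1)$ we have $|U'|\le1/(2U)$ and $U''=-1/(4U^3)$. Before time $\eta$, the drift of $U(X^c)$ is thus at most
\[
\Big(\frac12-\frac1{8c}\Big)\frac1U\le-\frac1{8c}.
\]
By localisation and optional stopping, $\E\eta\le4c$. In particular, $\E|Y^c(\eta)-y'|\le\Delta+4Kc$.

Use the Brownian coupling up to time $S(\eta)$, and continue $\beta$ independently afterwards. The arc $\bar\gamma$ is $(0,x'+\beta,y')$. Up to $\sigma:=S(\eta)\wedge\bar\eta$ we have $|X-\bar X|\le\Delta+\eta$. At time $\sigma$, one of the two arcs ends, with second coordinate $z\in\{0,1\}$. Let $H$ be the largest distance from $z$ that the second coordinate of the other arc attains from then on.

This distance starts at a value of at most $\Delta+\eta$. It evolves as a martingale, plus, in the case of $X^c$, a drift of modulus at most $1$. Optional stopping gives
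\[
u\,\P\{H\ge u\}\le\Delta+2\,\E\eta\qquad\text{for }u\in(0,1].
\]
The choice $u=1$ bounds the probability that the arcs end on different boundaries. Letting the finished arc pause at its end point, we get $d(\gamma,\bar\gamma)\le\Delta+(1+K)\eta+H$. The claim now follows from \eqref{eq:rules}.
\end{proof}

The second kind of arc starts on the boundary. The essential point is that the following estimate is uniform in $y$.

\begin{lemma}\label{lem:boundary}
Start both curves in $(0,y)$ with $y>c$, and use the Brownian coupling. Let
\[
\rho:=\inf\{s:\bar X(s)=1/2\text{ or }\bar Y(s)=c\}.
\]
Then the arcs $\gamma:=(T,X,Y)|_{[0,\rho]}$ and $\bar\gamma:=\bar\Gamma|_{[0,\rho]}$ satisfy
\[
[d(\gamma,\bar\gamma)]+\E\big[|X(\rho)-\bar X(\rho)|+|Y(\rho)-\bar Y(\rho)|\big]\le Cc.
\]
Moreover, $\P\{\bar X(\rho)=1/2\}\le q:=1-e^{-2/K}$.
\end{lemma}

\begin{proof}
We have $0<Y^c(t)<1$ for all $t>0$. So the drift of $X^c$ does not vanish on the boundary, and $S$ is strictly increasing, as in the proof of Theorem \ref{thm:general}. On $[0,\rho]$, the process $\bar X+\bar Y/K$ stays in $(0,\ell)$. Hence $\rho<S(\infty)$ by \eqref{eq:W}, and $\gamma$ is well defined.

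Since $\rho$ is at most the hitting time of $1/2$ by $\bar X$, we have $\E\rho\le1/4$. The event $\{\bar X(\rho)=1/2\}$ requires an excursion of height at least $1/2$ before local time $1/K$. By \eqref{eq:n}, it has probability at most $q$.

On $[0,\rho]$ we have $L^1=0$ and $c\le\bar Y\le1$, as well as
\begin{equation}\label{eq:conserved}
X-\bar X=(\bar Y-Y)/K,\qquad X(1-X)\,\dd T=c\,\dd s.
\end{equation}
We study the relative error $\theta:=K^{-1}\log(Y/\bar Y)$. It starts in $0$ and satisfies
\begin{equation}\label{eq:theta}
\dd\theta=\Big(\frac XY-1\Big)\dd T+\frac{\dd L^0}{\bar Y},\qquad\text{so that}\qquad T-\bar T=-\theta+\int_0^\cdot\frac XY\,\dd T.
\end{equation}
Let $\Xi$ be given by Lemma \ref{lem:occupation} for $\sigma=\rho$ and $\delta=c^2/2$, and put $I:=\int_0^\rho\dd s/\bar Y(s)$.

{\bf Step i) Lower bound on $\theta$.} Suppose that $\theta(s)<-c$, and let $r<s$ be the last time before $s$ with $\theta(r)=-c$. On $[r,s]$, \eqref{eq:conserved} and $Kc\le1$ give
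\[
X-\bar X\ge\bar Y(1-e^{-Kc})/K\ge\delta.
\]
Since $Y,\bar Y\le1$, it follows that on this interval
\[
-\dd\theta\le(1-X)\,\dd T-\dd L^0=\frac{c\,\dd s}X-\dd L^0\le\frac{c\,\dd s}{\bar X+\delta}-\dd L^0.
\]
We apply Lemma \ref{lem:occupation} and \eqref{eq:small}, and note that $(\bar Y-Y)/K\le\max\{-\theta,0\}$. This shows that on all of $[0,\rho]$,
\begin{equation}\label{eq:low}
-\theta\le c(1+\Xi)\qquad\text{and}\qquad X-\bar X\le c(1+\Xi).
\end{equation}

{\bf Step ii) Upper bound on $\theta$.} Suppose that $\theta(s)>0$, and let $r<s$ be the last zero of $\theta$ before $s$. On $(r,s]$ we have $Y>\bar Y$ and therefore $0\le X<\bar X\le1/2$. So $L^0$ is constant there, and $X\,\dd T=c\,\dd s/(1-X)\le2c\,\dd s$. Thus
\[
\dd\theta\le\frac{2c\,\dd s}{\bar Y},\qquad\dd(\bar X-X)=(X-Y)\,\dd T\le2c\,\dd s.
\]
We conclude that on all of $[0,\rho]$,
\begin{equation}\label{eq:up}
\theta\le2cI\qquad\text{and}\qquad\bar X-X\le2c\rho.
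\end{equation}
By \eqref{eq:conserved}, \eqref{eq:low} and \eqref{eq:up},
\begin{equation}\label{eq:space}
\E\sup_{[0,\rho]}\big(|X-\bar X|+|Y-\bar Y|\big)\le Cc.
\end{equation}

{\bf Step iii) The error in time.} Let $G:=\{c(1+\Xi)\le\min\{1/4,1/K\}\}$. By Markov's inequality, $\P(G^c)\le Cc$. On $G$, \eqref{eq:low} gives $X\le3/4$ and $Y\ge\bar Y/3$, so that $(X/Y)\,\dd T\le12c\,\dd s/\bar Y$. Inserting this into \eqref{eq:theta} gives
\begin{equation}\label{eq:time}
\sup_{[0,\rho]}|T-\bar T|\le c\,(1+\Xi+14I)\qquad\text{on }G.
\end{equation}

It remains to bound the tail of $I$. Since $\bar Y=y-KL^0$ is constant during each excursion, $I$ is at most the sum of $\zeta(e)/(y-Kl)$ over the atoms $(l,e)$ of the excursion process with $l<y/K$. These summands form a Poisson point process. By \eqref{eq:n}, the expected number of summands larger than $v$ is
\[
\nu(v)\le\frac1K\int_0^1\n(\zeta>vr)\,\dd r\le\frac1K\min\Big\{\frac1v,\frac2{\sqrt v}\Big\}.
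\]
Let $v\ge1$. The sum of the summands not exceeding $v$ has mean at most $\int_0^v\nu(r)\,\dd r\le(4+\log v)/K$ and variance at most $\int_0^v2r\nu(r)\,\dd r\le2v/K$. Therefore
\[
\P\{I>v\}\le\nu(v)+\frac1{v^2}\Big(\frac{2v}K+\frac{(4+\log v)^2}{K^2}\Big)\le\frac Cv.
\]
This gives $[cI]\le Cc$. Together with \eqref{eq:space}, \eqref{eq:time} and \eqref{eq:rules}, it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $a=a(K)\in(0,1)$ such that $q':=q/(1-a)^2<1$. Call $\varepsilon>0$ \emph{admissible} if, for all $(z,y)\in\{0,1\}\times[0,1]$, the curves $\Gamma^c$ and $\bar\Gamma$ started in $(z,y)$ have a coupling, measurable in $y$, with $[d(\Gamma^c,\bar\Gamma)]\le\varepsilon$. The independent coupling shows that $1$ is admissible. Let $\varepsilon$ be admissible.

{\bf Step i) Arbitrary starting points.} We claim that $\Gamma^c$ started in $(x,y)$ and $\bar\Gamma$ started in $(x',y')$ can be coupled so that
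\begin{equation}\label{eq:interior}
[d(\Gamma^c,\bar\Gamma)]\le\frac\varepsilon{1-a}+C\big(c+|x-x'|+|y-y'|\big).
\end{equation}
Couple the initial arcs by Lemma \ref{lem:crossing}. If they end on different boundaries, continue independently.

If both end on the boundary $z$, use admissibility to couple the continuation of $\Gamma^c$ with an auxiliary spike curve started in $(z,Y^c(\eta))$. Then use Lemma \ref{lem:lipschitz} to couple this auxiliary curve with the continuation of $\bar\Gamma$, which starts in $(z,y')$. On this event, \eqref{eq:concat} and the triangle inequality bound $d(\Gamma^c,\bar\Gamma)$ by a sum of three distances. The one coming from admissibility has $[\,\cdot\,]\le\varepsilon$. The other two, and the probability of the complementary event, are controlled by Lemmas \ref{lem:crossing} and \ref{lem:lipschitz}. Now \eqref{eq:rules} gives \eqref{eq:interior}.

{\bf Step ii) Starting points on the boundary.} We claim that $q'\varepsilon+Cc$ is admissible. By symmetry it suffices to start in $(0,y)$. If $y\le c$, then \eqref{eq:corner} gives $[d(\Gamma^c,\bar\Gamma)]\le Cc$ for any coupling.

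If $y>c$, couple the initial arcs by Lemma \ref{lem:boundary}, and let $Z_1$ be their distance, so that $[Z_1]\le Cc$. There are two cases.
\begin{itemize}
\item If $\bar X(\rho)\ne1/2$, then $(\bar X(\rho),\bar Y(\rho))=(0,c)$. By \eqref{eq:conserved}, also $X(\rho)+Y(\rho)/K=c/K$. We continue independently. Let $Z_2$ be the distance of the continuations on this event, and $0$ otherwise. By \eqref{eq:corner}, $[Z_2]\le Cc$.
\item If $\bar X(\rho)=1/2$, we continue with the coupling of Step i). Let $Z_3$ be the distance of the continuations on this event, and $0$ otherwise. Integrating \eqref{eq:interior} over the event and using Lemma \ref{lem:boundary}, we get $[Z_3]\le q\varepsilon/(1-a)+Cc$.
\end{itemize}
By \eqref{eq:concat} and \eqref{eq:rules},
\[
[d(\Gamma^c,\bar\Gamma)]\le\frac{[Z_1+Z_2]}a+\frac{[Z_3]}{1-a}\le q'\varepsilon+Cc,
\]
where $C$ does not depend on $\varepsilon$.

{\bf Step iii) Iteration.} Starting from $\varepsilon=1$ and applying Step ii) $n$ times, we see that $(q')^n+Cc/(1-q')$ is admissible. Choose $n$ with $(q')^n\le c$. Then \eqref{eq:interior} with $(x',y')=(x,y)$ is the assertion of the theorem.
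\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fdd}]
Every point of $\bar\Gamma$ with first coordinate $t$ has third coordinate $\tilde Y(t)$, and $\tilde Y$ is $K$-Lipschitz. Hence $\sup|Y^c-\tilde Y|\le(1+K)\,d(\Gamma^c,\bar\Gamma)$, which gives the first bound.

For the second bound we may assume that $u:=vc/3\in[c,1]$. Put $r:=\sqrt{cu}\le\min\{u,\sqrt c\}$. Suppose that $d(\Gamma^c,\bar\Gamma)\le r$ and that no atom of height at least $u$ is used during $[t-2r,t+2r]$. Then $X^c(t)$ is within $2r$ of a value of $\bar X$ which is itself within $u$ of $\tilde X(t)$. So $|X^c(t)-\tilde X(t)|\le3u=vc$. The exceptional events have total probability at most $Cc/r+4r/u\le C/\sqrt v$.

The Meyer--Zheng topology is that of convergence in measure, so the last assertion follows from Fubini's theorem.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
a) For $h\in(0,1/8)$ let $E_h$ be the event that the second coordinate of $\bar\Gamma$ visits $[4h,1-4h]$. Since $\tau>0$, we have $\P(E_h)\to1$ as $h\to0$. Let $c\le1$ and $\kappa\le h/6$. On $E_h\cap\{d(\Gamma^c,\bar\Gamma)<\kappa c\}$, the process $X^c$ visits $[3h,1-3h]$.

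Consider the time interval of length $3\kappa c$ that follows the first such visit. During this interval, the drift moves $X^c$ by at most $h/2$, and the martingale part has variance at most $3\kappa/4$. By Doob's inequality, $X^c$ leaves $[2h,1-2h]$ in this interval with probability at most $3\kappa/h^2$.

Suppose that it does not leave, and that $d(\Gamma^c,\bar\Gamma)<\kappa c$. Then this piece of $\Gamma^c$ is matched with a piece of $\bar\Gamma$ on which $\bar X\in(0,1)$, and on which $\bar T$ is therefore constant. This forces $3\kappa c\le2\kappa c$, which is impossible. Hence
\[
\P\{d(\Gamma^c,\bar\Gamma)<\kappa c\}\le\P(E_h^c)+3\kappa/h^2.
\]
Let $\kappa\to0$ and then $h\to0$.

b) Put $v:=2\ell u\in[c,1/2]$ and consider the event
\[
A:=\Big\{\sup_{t\ge0}W(t)\le3/4,\ \ W(t)\ge v\text{ for some }t\ge1\Big\}.
\]
We first show that $d(\Gamma^c,\bar\Gamma)>u$ on $A$, whatever the coupling. Otherwise, since $u<1/4$, there would be parametrisations at uniform distance less than $\min\{2u,1/4\}$. As $X^c\le W\le3/4$, the second coordinate of $\bar\Gamma$ would never reach $1$. A spike curve started in $(1/2,0)$ with this property is in the corner $(0,0)$ at all positive times. But on $A$ we have $\max\{X^c(t),Y^c(t)\}\ge v/\ell=2u$ for some $t\ge1$, a contradiction.

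It remains to bound $\P(A)$ from below. Let $E$ be the event that $1/2+\beta$ stays in $(3/8,5/8)$ during $[0,1]$ and hits $0$ before $5/8$. Its probability $p_0>0$ is an absolute constant. By \eqref{eq:W}, $W\le5/8$ on $E$. Moreover, we always have
\[
W(1)\ge\frac{Y^c(1)}K=\int_0^1e^{-K(1-t)}X^c(t)\,\dd t\ge e^{-K}c\,S(1).
\]
On $E$, either $S(1)\ge1$ or $W(1)\ge3/8$. In both cases $W(1)\ge e^{-K}c$. Thus
\[
\P\Big\{\sup_{t\le1}W(t)\le5/8,\ W(1)\ge e^{-K}c\Big\}\ge p_0.
\]

Condition on the past up to time $1$, on this event. The process $W$ is a continuous martingale that converges to $0$ or $\ell$. If $W(1)\ge v$, it stays below $3/4$ with probability $1-\frac43W(1)\ge1/6$. If $W(1)<v$, it reaches $v$ and stays below $3/4$ with probability
\[
\frac{W(1)}v\Big(1-\frac{4v}3\Big)\ge\frac{e^{-K}c}{3v}.
\]
Since $v\ge c$, we obtain $\P(A)\ge p_0e^{-K}c/(6v)$. This is the claim, with $C'=p_0e^{-K}/(12\ell)$.
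\end{proof}

\end{document}
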